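\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\mmm}{{\mathfrak m}}
\newcommand{\ddd}{{\rm d}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Stab}{Stab}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Periods and marked singularities]
{Period integrals and the moduli space\\ of marked singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hertling, the marked isolated hypersurface singularities in one
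$\mu$-homotopy class have a moduli space. It is an analytic geometric quotient,
it is locally a $\mu$-constant stratum, and the automorphism group of the Milnor
lattice acts properly discontinuously on it. The known proof rests on Frobenius
manifolds and polarized mixed Hodge structures. Here a direct proof is given.
The maximum principle, applied to period matrices, makes coordinate changes
converge modulo the Jacobi ideal. The remaining error is removed along a line
in the jet space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{c1}

\noindent
Coordinate changes can run off to infinity while the functions which they relate
converge. This is the main obstacle to forming moduli spaces of holomorphic
function germs $f:(\C^{n+1},0)\to(\C,0)$ with an isolated singularity.

Fix such a germ $f_0$. A marking of a germ $f$ in its $\mu$-homotopy class is an
isomorphism, up to sign, between the Milnor lattices of $f$ and $f_0$ with their
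Seifert forms. The main theorem of \cite{He2}, theorem 4.3 there and theorem
\ref{main} below, makes the set $M_\mu^{mar}$ of right equivalence classes of
marked singularities into a complex space which is locally a $\mu$-constant
stratum. The automorphism group $G_\Z$ of the lattice acts properly
discontinuously, and the quotient is the moduli space $M_\mu$ of unmarked
singularities from \cite{He1}.

The proof in \cite{He2} deduces this from the theorems 13.15, 13.17 and 13.18 of
the book \cite{He1}. Behind them stand the construction of Frobenius manifolds on
the bases of semiuniversal unfoldings and the polarized mixed Hodge structure on
the vanishing cohomology. Later work such as \cite{GH} quotes the result, and we
know of no other proof.

The proof given here uses none of these three theorems and neither of the two
theories. Suppose that $f_i\to f$ and $g_i\to g$ with constant Milnor number, and
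that $f_i=g_i\circ\varphi_i$ for coordinate changes $\varphi_i$ which respect the
markings. There are three steps.

First, for a fixed form $\eta$ the coefficients of $\varphi_i^*\eta$ in a basis of
the Brieskorn lattice of $f_i$ are the periods of $\eta$ for $g_i$, divided by a
period matrix of $f_i$. In this expression $\varphi_i$ no longer occurs. It
converges on a circle, hence on the disk inside. So the $\varphi_i$ converge
modulo the Jacobi ideals (theorem \ref{conv}). This is the new point.

Second, after this one may assume that $f_i$ and $g_i$ have the same Jacobi ideal.
Then the line through them lies in one orbit, up to finitely many points, and
lines pass to the limit (corollary \ref{closed}). This gives the Hausdorff
property and the charts at once.

Third, proper discontinuity holds because a semialgebraic set has only finitely
many components.

The deepest inputs are the freeness of the Brieskorn lattice and Varchenko's
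formula for the order of a period determinant. Both concern a single germ. Several
ideas are borrowed. The first step extends to sequences an argument which Hertling
gives for one symmetry \cite[theorem 6.1 (g)]{He2}. Lemma \ref{sign} follows his
treatment of symmetries \cite[section 6]{He2}, which builds on work of Slodowy and
Wall. The line comes from the proof of the Mather--Yau theorem \cite{MY} and its
versions for right equivalence \cite{Sch}\cite{Ya}. Lemma \ref{product} is a short
form of a comparison due to Gabrielov and Teissier, see \cite[section 7]{He2}. All
these lemmas are proved below. The statement of the theorem also mentions a
possibly nonreduced structure on $\mu$-constant strata. As in \cite{He2}, this
local structure is taken as given (remark \ref{rem} (i)).

Section \ref{c2} lists the classical facts which are used. Section \ref{c3} states
the theorem, and also its companion on monodromy groups \cite[theorem 4.4]{He2}.
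The sections \ref{c4} and \ref{c5} carry out the first two steps. Section \ref{c6}
proves the theorem, and section \ref{c7} derives the companion.

\section{Review on Milnor lattices, jets, unfoldings and periods}\label{c2}

\noindent
Let $\OO=\C\{x_0,\dots,x_n\}$, with maximal ideal $\mmm$, and let $\RR$ be the
group of coordinate changes of $(\C^{n+1},0)$. A {\it singularity} is a germ
$f\in\mmm^2$ whose Jacobi ideal $J_f$ has finite codimension $\mu(f)$. Choose a
Milnor ball $B$ and a small disk $T\subset\C$ around $0$. The Milnor lattice
$Ml(f)$ is the reduced homology $H_n(B\cap f^{-1}(\tau),\Z)$ for small $\tau>0$.
Together with the Seifert form, which determines monodromy and intersection form,
it is denoted by $ML(f)$. Any $\varphi\in\RR$ gives an isomorphism
$\varphi_{hom}:ML(f\circ\varphi)\to ML(f)$.

A {\it $\mu$-constant family} $(f_t)$ is a family of singularities with the same
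Milnor number, either $C^\infty$ over a connected manifold (possibly with boundary)
or holomorphic over a connected reduced complex space. The germs which occur with
$f$ in a $C^\infty$ family of this kind form its {\it $\mu$-homotopy class}. If
$f_{t_0}=f$ and $t$ is near $t_0$, then $0$ is the only critical point of $f_t$ in
$B$. So the manifolds
\begin{equation}\label{fib}
B\cap f_t^{-1}(\tau),\qquad t\text{ near }t_0,\quad \tau\in T-\{0\},
\end{equation}
form a locally trivial fibration. For small $\tau$ the inclusion of the Milnor
fiber of $f_t$ into \eqref{fib} is a homotopy equivalence \cite[lemma 2.2]{LR}.
This makes the $ML(f_t)$ into a local system. For a family of coordinate changes
the maps $\varphi_{hom}$ are flat.

By the splitting lemma, a singularity is right equivalent to
$g(y)+z_1^2+\dots+z_r^2$ with $g\in\mmm^3$ and $r\geq0$. Two singularities are right
equivalent if they become so after adding the square of a new variable $z$
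\cite{AGV1}. One has $Ml(g+z^2)=Ml(g)\otimes Ml(z^2)$, and $z\mapsto-z$ acts on this
lattice by $-\id$ \cite[I.2.7]{AGV2}.

From now on we fix $\mu$, a number $k\geq\mu+1$, and a singularity $f_0$ with Milnor
number $\mu$ which is a polynomial of degree $\leq k$. We identify $k$-jets with
polynomials of degree $\leq k$. In statements on jets, an ideal stands for its image
in $\OO/\mmm^{k+1}$. The connected algebraic group $\RR_k=j_k\RR$ acts from the right
by $f\cdot\chi=j_k(f\circ\chi)$.

If $\mu(f)=\mu$, then $\mmm^k\subset\mmm J_f$. For $h\in\mmm^{k+1}$ one has
$J_{f+h}=J_f$, and the finite determinacy theorem of Tougeron and Mather gives a
smooth family $\chi_s\in\RR$ with
\begin{equation}\label{findet}
f+sh=f\circ\chi_s\quad(s\in[0,1]),\qquad\chi_0=\id,
\end{equation}
see \cite{AGV1}. The germs with a given $k$-jet form an affine space, so the local
system identifies their Milnor lattices. Hence $\chi_{hom}:ML(f\cdot\chi)\to ML(f)$
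is defined for $\chi\in\RR_k$. By flatness it does not depend on the lift of $\chi$
to $\RR$.

The jets in $\mmm^2/\mmm^{k+1}$ with Milnor number $\leq\mu$ form a Zariski open set,
and those with Milnor number $\mu$ form a closed subvariety of it. Let $C$ be the
connected component of $f_0$ in this subvariety. It consists of the jets of the germs
in the $\mu$-homotopy class of $f_0$. The orbit of $f\in C$ has tangent space
$\mmm J_f$ at $f$, and the partial derivatives of $f$ are a basis of $J_f/\mmm J_f$.
So $J_f$ and $\mmm J_f$ have the constant codimensions $\mu$ and $\mu+n+1$. Therefore
\begin{equation}\label{bundle}
J_f\text{ and }\mmm J_f\text{ form vector subbundles of }C\times\OO/\mmm^{k+1}.
\end{equation}

\begin{lemma}[Mather \cite{Ma}]\label{lift}
Let $N\subset\RR_k$ be a Lie subgroup and $h_s$, $s\in[0,1]$, a smooth path of jets.
If the tangent spaces $T_{h_s}(h_s\cdot N)$ have constant dimension and contain
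$\dot h_s$, then $h_s=h_0\cdot\chi_s$ for a smooth path $\chi_s$ in $N$ with
$\chi_0=\id$.
\end{lemma}

\begin{proof}
By constancy of the rank, $\dot h_s=h_s\cdot\xi_s$ for a smooth path $\xi_s$ in the
Lie algebra of $N$. Solve $\dot\chi_s=\chi_s\xi_s$ with $\chi_0=\id$. Then $h_s$ and
$h_0\cdot\chi_s$ solve the same initial value problem.
\end{proof}

An unfolding $F(x,t)=F_t(x)$ of $f$ with smooth base $(M,0)$ is semiuniversal if and
only if the derivatives $\partial F/\partial t_l$ at $t=0$ are a basis of $\OO/J_f$.
Then a generic $F_t$ has $\mu$ nondegenerate critical points, and their critical
values are local coordinates on $M$. An isomorphism $(\Phi,\phi)$ from $F$ to another
unfolding $F'$ is a biholomorphic germ $(x,t)\mapsto(\Phi_t(x),\phi(t))$ with
$F_t=F'_{\phi(t)}\circ\Phi_t$. If both unfoldings are semiuniversal, any right
equivalence $\Phi_0$ between $F_0$ and $F'_0$ extends to an isomorphism. See
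\cite{AGV1}\cite{AGV2}.

The {\it $\mu$-constant stratum} $S_\mu\subset M$ of a semiuniversal unfolding
consists of the $t$ for which $F_t$ has just one critical point, with critical value
$0$. The sums of the Jacobi algebras of the $F_t$ form a holomorphic vector bundle on
$M$. The barycenter $b(t)$ of the critical points, counted with multiplicities, is
holomorphic, because $\mu\, b_j(t)$ is the trace of $x_j$ on this bundle. We always
replace $F$ by $F(x+b(t),t)$. Then for $t\in S_\mu$ the critical point is $0$, and
the germ of $F$ at $(0,t)$ is a semiuniversal unfolding of $F_t$.

Finally, let $\Omega^p$ denote the germs of holomorphic $p$-forms, and put
$\ddd x=\ddd x_0\wedge\dots\wedge\ddd x_n$. The Brieskorn lattice is
$H''(f)=\Omega^{n+1}/\ddd f\wedge\ddd\Omega^{n-1}$ (for $n=0$ divide by
$\C\{f\}\ddd f$). It is a $\C\{\tau\}$-module, with $\tau$ acting as $f$, and it maps
onto $(\OO/J_f)\,\ddd x$. Given a basis $\delta_1,\dots,\delta_\mu$ of $Ml(f)$, the
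{\it period vector} of $\omega\in\Omega^{n+1}$ is the row of multivalued holomorphic
functions $\int_{\delta_j(\tau)}\omega/\ddd f$.

\begin{theorem}\label{periods}
(a) {\rm (Brieskorn \cite{Br}, Sebastiani \cite{Se})} The module $H''(f)$ is free of
rank $\mu$. The period vector is a $\C\{\tau\}$-linear function of the class in
$H''(f)$.

(b) {\rm (Varchenko, see \cite[12.1]{AGV2})} Let $P$ be the matrix of the period
vectors of forms $\omega_1,\dots,\omega_\mu$. Then
$u=\tau^{-\mu(n-1)}(\det P)^2$ is single valued and holomorphic at $0$. For suitable
forms $u(0)\neq0$.
\end{theorem}

Writing the $\omega_j$ in a basis, one sees that $u(0)\neq0$ holds precisely if they
are a basis of $H''(f)$. In particular, a class in $H''(f)$ is determined by its
period vector.

\section{The theorems on marked singularities}\label{c3}

\noindent
The notions and the two theorems in this section are those of \cite{He2}. Put
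$G_\Z=\Aut(ML(f_0))$.

\begin{definition}
(a) Let $f$ be in the $\mu$-homotopy class of $f_0$, and let $\rho:ML(f)\to ML(f_0)$
be an isomorphism. The pair $(f,\rho)$ is called {\it strongly marked}, and
$(f,\pm\rho)$ is called {\it marked}. Right equivalence is the relation
$(f,\rho)\sim(f\circ\varphi,\rho\circ\varphi_{hom})$ for $\varphi\in\RR$, and
likewise with $\pm\rho$. The sets of classes are $M_\mu^{smar}$ and $M_\mu^{mar}$.

(b) $C^{smar}$ and $C^{mar}$ are the sets of pairs with $f\in C$. The group $\RR_k$
acts on them by $(f,\rho)\cdot\chi=(f\cdot\chi,\rho\circ\chi_{hom})$. An element
$\gamma\in G_\Z$ acts on all four sets by replacing $\rho$ with $\gamma\circ\rho$.

(c) $G^{smar}(f)\subset\Aut(ML(f))$ is generated by the monodromy groups of the
$\mu$-constant families through $f$. Allowing only families whose members are all
right equivalent to $f$ gives $G^{smar}_\RR(f)$. Adjoining $-\id$ gives $G^{mar}(f)$
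and $G^{mar}_\RR(f)$.
\end{definition}

An orbit space is an {\it analytic geometric quotient} if the quotient topology and
the sheaf of invariant holomorphic functions make it a Hausdorff reduced complex
space. Two possible assumptions on the class of $f_0$ will occur:
\begin{align}
&\text{all its members have multiplicity }\geq3,\label{A3}\\
&\text{all its members have multiplicity }2.\label{A2}
\end{align}

\begin{theorem}[{\cite[theorem 4.3]{He2}}]\label{main}
(a) $C^{smar}$ and $C^{mar}$ are reduced complex spaces, locally isomorphic to $C$.
Their sets of $\RR_k$-orbits are $M_\mu^{smar}$ and $M_\mu^{mar}$.

(b) $M_\mu^{mar}=C^{mar}/\RR_k$ is an analytic geometric quotient, whose structure
does not depend on $k$. Its germ at $[(f,\pm\rho)]$ is isomorphic to the
$\mu$-constant stratum of $f$. The canonical complex structures of the
$\mu$-constant strata glue to one on $M_\mu^{mar}$.

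(c) $G_\Z$ acts from the left on $M_\mu^{mar}$ by automorphisms, for the reduced and
for the canonical structure.

(d) This action is properly discontinuous. Two points lie in one orbit precisely if
the underlying germs are right equivalent. The quotient is the moduli space
$M_\mu=C/\RR_k$, again for both structures.

(e) Under \eqref{A3} or \eqref{A2}, the parts (b)--(d) hold for $C^{smar}$ and
$M_\mu^{smar}$ as well. In any other case $C^{smar}/\RR_k$ is not Hausdorff.
\end{theorem}

\begin{theorem}[{\cite[theorem 4.4]{He2}}]\label{groups}
(a) $G_\Z$ permutes the components of $M_\mu^{mar}$ transitively. The component of
$[(f_0,\pm\id)]$ has stabilizer $G^{mar}(f_0)$. Under \eqref{A3} or \eqref{A2} the
same holds for $M_\mu^{smar}$ and $G^{smar}(f_0)$.

(b) $G^{smar}_\RR(f)=\{\varphi_{hom}\,|\,\varphi\in\RR,\ f\circ\varphi=f\}$. The
stabilizers in $G_\Z$ of $[(f,\rho)]$ and $[(f,\pm\rho)]$ are
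$\rho\, G^{smar}_\RR(f)\rho^{-1}$ and $\rho\, G^{mar}_\RR(f)\rho^{-1}$.

(c) $M_\mu^{smar}\to M_\mu^{mar}$ is the quotient map for $\{\pm\id\}$. It is a
double covering under \eqref{A3} and an isomorphism under \eqref{A2}.

(d) Assume \eqref{A2} and $f_0=g_0(x_0,\dots,x_{n-1})+x_n^2$. Then adding $x_n^2$
identifies $M_\mu^{mar}(g_0)$ with $M_\mu^{mar}(f_0)$, and
$G^{mar}(g_0)=G^{mar}(f_0)=G^{smar}(f_0)$.
\end{theorem}

\begin{remarks}\label{rem}
(i) The canonical structure in theorem \ref{main} is the possibly nonreduced complex
subspace of $M$ with support $S_\mu$ which is defined in \cite[theorem 12.4]{He1}.
We need only that it is canonical: isomorphisms between germs of semiuniversal
unfoldings, taken at any points of their $\mu$-constant strata, respect it (compare
\cite[section 7]{He2}).

The canonical structure on $M_\mu$ is by definition locally that of $S_\mu/\Aut_M$.
Here $\Aut_M$ is the group of the $\phi$ which belong to automorphisms $(\Phi,\phi)$
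of $F$. (In \cite{He1} it is introduced as the automorphism group of an F-manifold
with Euler field. This is the same group by \cite[theorem 5.6]{He1}.) For the
reduced structures nothing from \cite{He1} is needed.

(ii) Fern\'andez de Bobadilla and Pe{\l}ka \cite{FP} have since shown that
$\mu$-constant families are equimultiple. So \eqref{A3} or \eqref{A2} always holds.
We do not use this.
\end{remarks}

\begin{proof}[Proof of theorem \ref{main} (a)]
The local system makes $C^{smar}$ and $C^{mar}$ principal coverings of $C$, with
groups $G_\Z$ and $G_\Z/\{\pm\id\}$. The action of $\RR_k$ on them is holomorphic by
flatness of $\chi_{hom}$, and it commutes with $G_\Z$. By \eqref{findet},
$(f,\rho)\sim(j_kf,\rho)$ for every strongly marked singularity. Hence each class
meets $C^{smar}$, and points of one orbit are right equivalent. Conversely, if
$\varphi\in\RR$ relates two points of $C^{smar}$, then so does $j_k\varphi$. The same
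applies to $C^{mar}$.
\end{proof}

\section{Coordinate changes modulo the Jacobi ideal}\label{c4}

\noindent
Congruences between maps $(\C^{n+1},0)\to(\C^{n+1},0)$ are meant componentwise. If
$\varphi\equiv\psi$ modulo an ideal, then $h\circ\varphi\equiv h\circ\psi$ modulo
that ideal for all $h\in\OO$. We begin with a single symmetry.

\begin{lemma}\label{single}
Let $f$ be a singularity and $\varphi\in\RR$, with $f\circ\varphi=f$ and
$\varphi_{hom}=\epsilon\cdot\id$, $\epsilon=\pm1$. Then $\varphi\equiv\id\bmod J_f$.
If $\mult f\geq3$, then $\epsilon=1$.
\end{lemma}

\begin{proof}
For $\eta\in\Omega^{n+1}$ the forms $\varphi^*\eta$ and $\epsilon\eta$ have the same
periods. So they agree in $H''(f)$, and hence modulo $J_f\,\ddd x$. The forms
$\ddd x$ and $x_j\ddd x$ give $\det\ddd\varphi\equiv\epsilon$ and
$\varphi_j\det\ddd\varphi\equiv\epsilon x_j$. Thus $\varphi_j\equiv x_j$. If
$J_f\subset\mmm^2$, then $\ddd\varphi(0)=\id$, and $\epsilon=\det\ddd\varphi(0)=1$.
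\end{proof}

The maximum principle turns this into a statement on sequences.

\begin{theorem}\label{conv}
Consider two convergent sequences in $C^{mar}$,
$$p_i=(f_i,\pm\rho_i)\to p=(f,\pm\rho),\qquad
q_i=(g_i,\pm\sigma_i)\to q=(g,\pm\sigma),$$
and $\varphi_i\in\RR$ with $f_i=g_i\circ\varphi_i$ and
$\rho_i=\pm\sigma_i\circ(\varphi_i)_{hom}$. Then there is a convergent sequence
$\psi_i\to\psi$ in $\RR_k$ with
$$\psi_i\equiv\varphi_i\mod J_{f_i}\qquad\text{for large }i.$$
If $p=q$, one can achieve $\psi=\id$.
\end{theorem}

\begin{proof}
Choose the signs so that $\rho_i\to\rho$ and $\sigma_i\to\sigma$, and so that
$\rho=\sigma$ if $p=q$. Write $\rho_i=\epsilon_i\,\sigma_i\circ(\varphi_i)_{hom}$.
Fix a basis of $Ml(f_0)$. All periods will be taken over its preimages under the
markings.

{\bf Step 1: the period matrices.}
Choose forms $\omega_1,\dots,\omega_\mu$ which give a basis of $H''(f)$, and a Milnor
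ball for $f$ on which they are defined. Let the disk $T$ be small enough for $f$ and
for $g$. Let $P$ and $P_i$ be the period matrices of these forms for $f$ and $f_i$,
and let $u$ and $u_i$ be as in theorem \ref{periods} (b). Because of the fibration
\eqref{fib}, the $P_i$ for large $i$ are defined on the whole universal covering of
$T-\{0\}$, and they converge there to $P$, uniformly on compact sets.

Choose a closed disk $\Delta\subset T$ around $0$ on which $u$ has no zero. The $u_i$
are holomorphic on $T$ and converge to $u$ uniformly on $\partial\Delta$, hence on
$\Delta$. So for large $i$ they have no zero on $\Delta$. Thus
$\omega_1,\dots,\omega_\mu$ are a basis of $H''(f_i)$, and $P_i$ is invertible over
$\Delta-\{0\}$.

{\bf Step 2: pulling back a form.}
Let $\eta$ be a polynomial $(n+1)$-form. Let $v$ and $v_i$ be its period vectors for
$g$ and $g_i$. As above, $v_i\to v$. Write
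$$\epsilon_i\,\varphi_i^*\eta=\sum_j a_{ij}(f_i)\,\omega_j\quad\text{in }H''(f_i),
\qquad a_i=(a_{i1},\dots,a_{i\mu})\in\C\{\tau\}^\mu .$$
The map $\varphi_i$ carries the chosen cycles for $f_i$ to $\epsilon_i$ times those
for $g_i$. So the left side has period vector $v_i$, and for small $\tau$
\begin{equation}\label{key}
a_i=v_i\,P_i^{-1}.
\end{equation}
The right side is holomorphic over all of $\Delta-\{0\}$. It is single valued there,
because it is so near $0$. Hence $a_i$ extends holomorphically to $\Delta$. By
\eqref{key} the $a_i$ converge uniformly on $\partial\Delta$. By the maximum
principle they converge uniformly on $\Delta$, and the limit $a$ satisfies $aP=v$.
In particular their Taylor coefficients converge.

Let $c_i(\eta)$ be the $k$-jet of $\sum_ja_{ij}(f_i)\,\omega_j/\ddd x$. We have shown
that these jets have a limit $c(\eta)$, and that
\begin{equation}\label{cong}
\epsilon_i\,\varphi_i^*\eta\equiv c_i(\eta)\,\ddd x\mod J_{f_i}\,\ddd x .
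\end{equation}
If $p=q$, then $aP=v$ says that $a$ is the coefficient vector of $\eta$ in $H''(f)$.
In that case $c(\eta)\,\ddd x\equiv\eta\bmod J_f\,\ddd x$.

{\bf Step 3: the coordinate changes.}
By \eqref{cong}, $c_i(\ddd x)$ has the value $\epsilon_i\det\ddd\varphi_i(0)$ at $0$.
The hypotheses are symmetric in $p_i$ and $q_i$, so the inverses of these numbers
converge too. Thus $c(\ddd x)$ is a unit, and the tuples of jets
$$\psi_i:=\Bigl(\frac{c_i(x_0\,\ddd x)}{c_i(\ddd x)},\dots,
\frac{c_i(x_n\,\ddd x)}{c_i(\ddd x)}\Bigr)$$
converge to a tuple $\psi$. By \eqref{cong}, $\psi_i\equiv\varphi_i\bmod J_{f_i}$.

It remains to adjust $\psi$. For a fixed matrix $A$ of jets we may replace $\psi_i$
by $\psi_i+A\,\nabla f_i$. So the limit can be changed arbitrarily modulo $J_f$. If
$p=q$, then $\psi\equiv\id\bmod J_f$ by step 2, and we are done.

In general, symmetry gives tuples $\psi_i'\to\psi'$ with
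$\psi_i'\equiv\varphi_i^{-1}\bmod J_{g_i}$. As $\varphi_i^*J_{g_i}=J_{f_i}$, we have
$\psi_i'\circ\psi_i\equiv\psi_i'\circ\varphi_i\equiv\id\bmod J_{f_i}$. By
\eqref{bundle}, $\psi'\circ\psi\equiv\id\bmod J_f$. So some of the components of
$\psi$ form a basis of $\mmm/(\mmm^2+J_f)$. Modulo these and $\mmm^2$, the ideal
$J_f$ spans $\mmm$. Therefore the other components can be changed by elements of
$J_f$ so that all components together form a basis of $\mmm/\mmm^2$. Then
$\psi\in\RR_k$, and $\psi_i\in\RR_k$ for large $i$.
\end{proof}

\section{Singularities with the same Jacobi ideal}\label{c5}

\noindent
Theorem \ref{conv} leaves an error in the groups
$$N_f:=\{\nu\in\RR_k\,|\,\nu\equiv\id\bmod J_f\},\qquad f\in C.$$
The elements of $N_f$ are those which preserve $J_f$ and act trivially on $\OO/J_f$.
The group is Zariski open in the affine space $\id+J_f^{\oplus(n+1)}$. So for a jet
$h$ the tangent space of $h\cdot N_f$ at $h$ is $J_fJ_h$. For $\nu\in N_f$ the chain
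rule and Taylor's formula give
\begin{equation}\label{taylor}
J_{f\cdot\nu}=J_f,\qquad f\cdot\nu-f\in J_f^2\subset\mmm J_f .
\end{equation}

\begin{lemma}\label{sign}
If $\nu\in N_f$ and $f\cdot\nu=f$, then $\nu_{hom}=\pm\id$.
\end{lemma}

\begin{proof}
We may assume $f=g(y)+z_1^2+\dots+z_r^2$ with $g\in\mmm^3$. Let $K$ be the stabilizer
of $f$ in $N_f$. As $(z)\subset J_f\subset(z)+\mmm^2$, an element of $K$ has linear
part $(y,z)\mapsto(y+A'z,Az)$. It preserves the $2$-jet of $f$, so $A\in O(r,\C)$.
The group $O(r,\C)$, acting on $z$, lies in $K$. So $K$ is generated by it and by the
subgroup where $A=1$. That subgroup is a unipotent algebraic group. Hence it is
connected and acts trivially on $Ml(f)$. The connected group $SO(r,\C)$ also acts
trivially, and a reflection acts by $-\id$.
\end{proof}

A related statement for sheaves of vanishing cycles is proved in \cite{BBDJS}.

Call $f,g\in C$ {\it aligned} if $J_f=J_g$ and $g-f\in\mmm J_f$. By \eqref{bundle}
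this is a closed condition on $C\times C$. An {\it admissible path} from $f$ to $g$ is
a path
$$h_s=f+\lambda(s)(g-f),\qquad s\in[0,1],$$
with $\lambda:[0,1]\to\C$ smooth, $\lambda(0)=0$, $\lambda(1)=1$, and $J_{h_s}=J_f$
for all $s$. It lies in $C$.

\begin{lemma}\label{line}
Let $f$ and $g$ be aligned.

(a) Admissible paths from $f$ to $g$ exist. Each has the form $f\cdot\chi_s$ for a
smooth path $\chi_s$ in $\RR_k$ with $\chi_0=\id$.

(b) Suppose $g=f\cdot\nu$ with $\nu\in N_f$, and let $p\in C^{mar}$ lie over $f$. If
an admissible path from $f$ to $g$ is lifted to $C^{mar}$ starting at $p$, it ends
at $p\cdot\nu$.
\end{lemma}

\begin{proof}
(a) The partial derivatives of $f+\lambda(g-f)$ lie in $J_f$. They generate $J_f$ if
and only if they are a basis of $J_f/\mmm J_f$. This fails only at the zeros of a
polynomial in $\lambda$, and it holds at $0$ and $1$. So admissible paths exist.
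Along such a path the tangent space of the $\RR_k$-orbit is always $\mmm J_f$, which
contains $g-f$. Apply lemma \ref{lift}.

(b) Along the path the tangent space of the $N_f$-orbit is always $J_f^2$, which
contains $g-f$ by \eqref{taylor}. So $\chi_s$ can be chosen in $N_f$. The lifted path
is $p\cdot\chi_s$. The element $\chi_1\nu^{-1}\in N_f$ fixes $f$. By lemma \ref{sign}
it fixes $p$.
\end{proof}

\begin{corollary}\label{closed}
Let $p_i\to p$ and $q_i\to q$ in $C^{mar}$, with underlying jets $f_i\to f$ and
$g_i\to g$. Suppose that $p_i$ and $q_i$ lie in one $\RR_k$-orbit for each $i$.

(a) Then $p$ and $q$ lie in one orbit.

(b) If $p=q$, then for large $i$ there are piecewise smooth paths from $f_i$ to $g_i$
within their orbit which converge uniformly to the constant path $f$.
\end{corollary}

\begin{proof}
By theorem \ref{main} (a) there are $\varphi_i$ as in theorem \ref{conv}. Take
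$\psi_i\to\psi$ from that theorem. Then $\nu_i:=(j_k\varphi_i)^{-1}\psi_i$ lies in
$N_{f_i}$, and
$$p_i\cdot\nu_i=q_i\cdot\psi_i\longrightarrow q\cdot\psi .$$
By \eqref{taylor}, $f_i$ and $g_i\cdot\psi_i$ are aligned. Hence so are $f$ and
$g\cdot\psi$. Choose an admissible path $h_s=f+\lambda(s)(g\cdot\psi-f)$, and put
$$h_{i,s}=f_i+\lambda(s)(g_i\cdot\psi_i-f_i).$$
These paths converge uniformly to $h_s$. For large $i$, semicontinuity gives
$\mu(h_{i,s})\leq\mu$ for all $s$. As the Jacobi ideal of $h_{i,s}$ is contained in
$J_{f_i}$, the two are equal. So $h_{i,s}$ is admissible.

(a) By lemma \ref{line} (b) the lift of $h_{i,s}$ which starts at $p_i$ ends at
$q_i\cdot\psi_i$. Since $C^{mar}\to C$ is a covering, the lift of $h_s$ which starts
at $p$ ends at $q\cdot\psi$. By lemma \ref{line} (a) this lift stays in the orbit of
$p$.

(b) Take $\psi=\id$ and $\lambda(s)=s$. Follow $h_{i,s}$ from $f_i$ to
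$g_i\cdot\psi_i$, and then $g_i\cdot((1-s)\psi_i+s\id)$ from there to $g_i$.
\end{proof}

\section{Proof of theorem \ref{main}}\label{c6}

\noindent
Let $F$ be a semiuniversal unfolding, with base $M$, of a germ $f$ in the
$\mu$-homotopy class of $f_0$. Two local lemmas precede the proof. The second one
serves only for the canonical structure.

\begin{lemma}\label{product}
Let $R\subset\RR_k$ be a submanifold through $\id$ whose tangent space there is
complementary to that of the stabilizer of $j_kf$. After shrinking $M$ and $R$,
$$S_\mu\times R\to C,\qquad(t,\chi)\mapsto j_kF_t\cdot\chi,$$
is an isomorphism of reduced spaces onto an open neighborhood $U$ of $j_kf$. Along a
piecewise smooth path in $U$ which stays in one orbit, $t$ is constant.
\end{lemma}

\begin{proof}
Near $(0,0,\id)$ consider
$$\Theta:\C^{n+1}\times M\times R\to\OO/\mmm^{k+1},\qquad
(a,t,\chi)\mapsto j_k\bigl(F_t(a+\chi(x))\bigr).$$
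Its differential maps the three factors isomorphically to $J_f/\mmm J_f$, $\OO/J_f$
and $\mmm J_f/\mmm^{k+1}$. So $\Theta$ is locally biholomorphic. Now
$\Theta(a,t,\chi)\in C$ means that $a$ is a critical point of $F_t$ with Milnor
number $\mu$ and value $0$. This says $t\in S_\mu$ and $a=0$.

Each $\{t\}\times R$ lies in one orbit, and all orbits in $C$ have dimension
$\dim R$. So a vector tangent to an orbit has zero component in the direction of $M$.
\end{proof}

\begin{lemma}\label{rigid}
If $(\Phi,\phi)$ is an automorphism of $F$ with $(\Phi_0)_{hom}=\pm\id$, then
$\phi=\id$.
\end{lemma}

\begin{proof}
By lemma \ref{single}, $\Phi_0$ acts trivially on $\OO/J_f$. Differentiate
$F_t=F_{\phi(t)}\circ\Phi_t$ at $t=0$ and reduce modulo $J_f$. This gives
$\ddd\phi(0)=\id$. So $\xi=\log\phi^*$ is a formal vector field on $(M,0)$. It kills
every $\phi$-invariant function, in particular the first $\mu$ power sums of the
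critical values of $F_t$. These are holomorphic, and they are coordinates at a
generic point of $M$. So their Jacobian determinant is a nonzero power series.
Hence $\xi=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Part (a) was shown in section \ref{c3}.

(b) The quotient map $\pi:C^{mar}\to M_\mu^{mar}$ is open, and the orbit relation is
closed by corollary \ref{closed} (a). So $M_\mu^{mar}$ is Hausdorff.

Fix $(f,\pm\rho)$ and $F$, and extend $\rho$ flatly along $S_\mu$. We claim that
\begin{equation}\label{chart}
S_\mu\to M_\mu^{mar},\qquad t\mapsto[(F_t,\pm\rho)],
\end{equation}
is injective near $0$. If not, there are $t_i\neq t_i'$ which tend to $0$ and have
the same image. By corollary \ref{closed} (b), for large $i$ the jets $j_kF_{t_i}$
and $j_kF_{t_i'}$ are joined by a piecewise smooth path in $U$ within one orbit.
Lemma \ref{product} gives $t_i=t_i'$, a contradiction.

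Shrink $M$ accordingly. The map $(t,\chi)\mapsto(j_kF_t,\pm\rho)\cdot\chi$ identifies
$S_\mu\times R$ with an open subset of $C^{mar}$. On it, $\pi$ is the projection to
$S_\mu$ followed by \eqref{chart}. So \eqref{chart} is a homeomorphism onto an open
set. For $V\subset S_\mu$ open, the $\RR_k$-translates of $V\times R$ cover
$\pi^{-1}(V)$. So a function on $V$ is holomorphic if and only if its pull back to
$\pi^{-1}(V)$ is holomorphic. Therefore $M_\mu^{mar}$ is an analytic geometric
quotient with the charts \eqref{chart}. Their germs do not involve $k$.

Now let points $t$ and $t'$ in two charts $(F,\pm\rho)$ and $(F',\pm\rho')$ have the
same image. A right equivalence between the two marked singularities extends to an
isomorphism $(\Phi,\phi)$ of the germs of $F$ and $F'$ at these points. By lemma
\ref{rigid}, the germ $\phi:(M,t)\to(M',t')$ is independent of all choices. By
flatness, $\rho=\pm\rho'\circ(\Phi_s)_{hom}$ for all $s\in S_\mu$ near $t$. So $\phi$
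restricts to the change of charts, and its germ at $s$ is the one attached to $s$ and
$\phi(s)$. By uniqueness these germs satisfy the cocycle condition. They respect the
canonical structures (remark \ref{rem} (i)), which therefore glue.

(c) It is clear that this is a left action. An element $\gamma$ maps the chart
$(F,\pm\rho)$ to the chart $(F,\pm\gamma\circ\rho)$ by the identity of $S_\mu$, and
this is compatible with the germs $\phi$ above.

(d) Take two points $(f,\pm\rho)$ and $(f',\pm\rho')$ of $C^{mar}$. Choose open
semialgebraic neighborhoods $W,W'\subset C$ of $f,f'$ to which $\rho,\rho'$ extend
flatly. They give neighborhoods $V,V'$ of the two classes in $M_\mu^{mar}$. If
$\gamma(V)$ meets $V'$, then $\gamma$ or $-\gamma$ is a value of the map
$$\{(h,\chi)\in W'\times\RR_k\,|\,h\cdot\chi\in W\}\to G_\Z,\qquad
(h,\chi)\mapsto\rho'\circ\chi_{hom}\circ\rho^{-1}.$$
This map is locally constant. Its domain is semialgebraic and so has finitely many
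connected components \cite[2.4]{BCR}. Hence there are only finitely many such
$\gamma$, and the action is properly discontinuous. By Cartan's theorem \cite{Ca} the
quotient is a Hausdorff complex space.

The actions of $G_\Z$ and $\RR_k$ commute, and $C^{mar}/G_\Z=C$. So
$M_\mu^{mar}/G_\Z=C/\RR_k$, with its quotient topology and invariant functions. This
also gives the description of the orbits.

For the canonical structures, observe that every symmetry of $f$ extends to an
automorphism $(\Phi,\phi)$ of $F$. So the stabilizer of $[(f,\pm\rho)]$ consists of
the elements $\pm\rho\circ(\Phi_0)_{hom}\circ\rho^{-1}$. By the gluing in (b), such an
element acts on the chart $(F,\pm\rho)$ by $\phi$. Hence the germ of the quotient at
$[f]$ is $(S_\mu,0)/\Aut_M$, as required.

(e) If $\mult f=2$, a reflection shows $(f,\rho)\sim(f,-\rho)$. If $\mult f\geq3$,
lemma \ref{single} shows $(f,\rho)\not\sim(f,-\rho)$.

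Under \eqref{A2} the orbits in $C^{smar}$ are thus the full preimages of the orbits
in $C^{mar}$. The two quotients coincide, with their topologies and functions.

Assume \eqref{A3}. The maps $t\mapsto[(F_t,\rho)]$ and $t\mapsto[(F_t,-\rho)]$ lift
the injective map \eqref{chart}. So they are injective, and their images are
disjoint. As in (b) they are charts of $C^{smar}/\RR_k$. Hence
$M_\mu^{smar}\to M_\mu^{mar}$ is a $G_\Z$-equivariant double covering with deck
transformation $-\id$. In particular $M_\mu^{smar}$ is Hausdorff, and (b)--(d) lift
to it.

If neither assumption holds, the jets of multiplicity $\geq3$ form a nonempty proper
closed subset of the connected space $C$. So one of them, $f$, is a limit of jets
$f_i\in C$ of multiplicity $2$. Extend a marking $\rho$ of $f$ flatly. Then the
sequence $[(f_i,\rho)]=[(f_i,-\rho)]$ has the two different limits $[(f,\rho)]$ and
$[(f,-\rho)]$.
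\end{proof}

\section{Monodromy groups: Proof of theorem \ref{groups}}\label{c7}

\noindent
(a) The local system of any $\mu$-constant family through $f_0$ is pulled back from
$C$ by the jet map, and $C$ itself carries such a family. So $G^{smar}(f_0)$ is the
monodromy group of the principal covering $C^{smar}\to C$. This is the stabilizer of
the component of $(f_0,\id)$. The group $G_\Z$ is transitive on the components,
because $C$ is connected. As $\RR_k$ is connected, the components of $C^{smar}$
correspond to those of $M_\mu^{smar}$. The marked case is the same.

(b) We may assume $f\in C$. Apply the argument in (a) to the orbit $f\cdot\RR_k$ in
place of $C$. The components of its preimage in $C^{smar}$ are single
$\RR_k$-orbits. So $\Stab_{G_\Z}([(f,\rho)])=\rho\,G^{smar}_\RR(f)\rho^{-1}$. By the
definition of right equivalence, this stabilizer consists of the
$\rho\circ\varphi_{hom}\circ\rho^{-1}$ with $f\circ\varphi=f$. Adjoining $-\id$ gives
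the marked case.

(c) This was shown in the proof of theorem \ref{main} (e).

(d) If $F$ is a semiuniversal unfolding of $g$, then $F+x_n^2$ is one of $g+x_n^2$,
with the same $\mu$-constant stratum. So adding $x_n^2$ is a $G_\Z$-equivariant map
which is the identity in the charts \eqref{chart}. This holds for every
$\mu$-homotopy class in $n$ variables whose suspensions lie in the class of $f_0$. By
the splitting lemma, the images of these classes partition the connected space
$M_\mu(f_0)$. They are open, so there is only one such class. Again by the splitting
lemma, our map is bijective on $G_\Z$-orbits. It remains to compare stabilizers.

Let $\chi\in\RR_k$ fix $f=g+x_n^2\in C$. For a map $\psi$ in $x_0,\dots,x_{n-1}$
write $\hat\psi=(\psi,x_n)$. As $\chi$ preserves $J_f=(J_g,x_n)$, we have
$\chi\equiv\hat\psi\bmod J_f$ for some $\psi$. As at the end of the proof of theorem
\ref{conv}, we can make $\psi$ invertible by a change modulo $J_g$. Then
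$\nu=\chi^{-1}\hat\psi$ lies in $N_f$, and $f\cdot\nu=g\cdot\psi+x_n^2$. Putting
$x_n=0$ in \eqref{taylor} shows that $g$ and $g\cdot\psi$ are aligned. By lemma
\ref{line} (a) they are joined by an admissible path $g\cdot\alpha_s$. Its suspension
$f\cdot\hat\alpha_s$ is admissible, so lemma \ref{line} (b) gives
$(\hat\alpha_1)_{hom}=\pm\nu_{hom}$. Thus $\psi\alpha_1^{-1}$ fixes $g$ and induces
$\pm\chi_{hom}$. So the stabilizers agree, and the map is bijective. The equalities
of groups now follow from (a) and (c). \hfill$\Box$

\end{document}
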